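\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[english]{babel}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\rA}{\mathscr{A}}
\newcommand{\rB}{\mathscr{B}}
\newcommand{\rG}{\mathscr{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\tod}{\stackrel{\di}{\to}}
\newcommand{\toP}{\stackrel{\P}{\to}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
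\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\begin{document}
\title{Drift Estimation for an Ornstein--Uhlenbeck Process Driven by an Arbitrary L\'evy Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An Ornstein--Uhlenbeck process driven by a L\'evy process with a non-degenerate Gaussian part and an arbitrary L\'evy measure is observed on $[0,T]$, $T\to\infty$. In dimension one we find necessary and sufficient conditions for local asymptotic mixed normality at every non-zero value of the drift parameter $\theta$. For a mean reverting process in any dimension, the maximum likelihood estimator normalized by the observed information is always asymptotically normal and asymptotically minimax, even if no deterministic rate exists. In dimension one, for $\theta>0$, its total variation distance from the normal law is at most $28/\sqrt{\theta T}$.
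\end{abstract}

\section{Introduction, motivation, previous results}

This paper is about estimating the parameter $\theta$ in the equation
\begin{equation}\label{e:X}
X_t=X_0-\theta\int_0^t X_s\,\di s+Z_t,\quad t\geq 0,
\end{equation}
from a full record of $X$ on $[0,T]$, as $T\to\infty$. Here $Z$ is a L\'evy process in $\bR^d$ whose law is known, and $\theta$ is a $d\times d$ matrix. We ask for which processes $Z$ the model is locally asymptotically mixed normal (LAMN), and whether the maximum likelihood estimator stays efficient when it is not.

We assume throughout that $Z$ has a non-degenerate Gaussian part. The log-likelihood is then quadratic in $\theta$, and the problem is governed by the observed information $\int_0^T X_sX_s^\top\,\di s$.

If $d=1$ and $Z$ is a Brownian motion, the model is locally asymptotically normal (LAN) for $\theta>0$, LAMN for $\theta<0$, and neither for $\theta=0$, see \cite[Chapter 8.1]{Hoepfner-14}. \citet{Mai-14} obtained LAN and efficiency for $\theta>0$ and square integrable $Z$.

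The closest earlier work is that of \citet{GPR-20}. For $d=1$ and $\theta>0$ they proved LAMN, with an $\alpha/2$-stable limiting information, provided that the tail of the L\'evy measure varies regularly with index $-\alpha$, $\alpha\in(0,2)$. They did so by comparing the observed information with the sum of the squared large jumps. That sample covariances of linear processes with regularly varying noise behave in this way goes back to \citet{DavisR-85}.

For $d\geq2$, likelihood methods have been developed under moment assumptions, see \citet{CourgeauV-22}, \citet{DexheimerS-24} and \citet{DexheimerJ-26}. Among the works on heavy tails and discrete observations we mention \citet{Fasen-13} on multivariate least squares, and \citet{KawamoM-26} on LAMN for stable noise over a fixed period. For Brownian noise, the optimal Berry--Esseen rate $T^{-1/2}$ of the drift estimator was established by \citet{KimP-17}.

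\medskip

Here we remove all assumptions on the L\'evy measure. For $d=1$ and $\theta>0$ we show that LAMN holds if and only if the truncated second moment of the L\'evy measure varies regularly with index $2-\alpha$, $\alpha\in(0,2]$. Thus the theorem of \citet{GPR-20} has a converse once the case $\alpha=2$ is added. This case is exactly the LAN case, and it includes processes with infinite variance. For $\theta<0$, LAMN is equivalent to a logarithmic moment condition. At $\theta=0$ we reduce LAMN to the convergence of the rescaled integral $\int_0^TZ_s^2\,\di s$ and give a sufficient condition; a criterion in terms of the characteristic triplet is not obtained at this one point.

Efficiency turns out not to depend on LAMN. For every L\'evy measure and every mean reverting $\theta$, in any dimension, the maximum likelihood estimator is asymptotically normal and asymptotically minimax under random normalization. For $d=1$ we bound the error of the normal approximation at the optimal order, with an absolute constant.

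The main tool is a non-asymptotic approximation of the observed information whose relative error does not depend on the law of $Z$. We obtain it by conditioning on the sizes of all the jumps and using only the randomness of their times, that is, by treating $Z$ as a process with exchangeable increments as in \citet{Kallenberg-73}. The idea that conditioning turns a mixed normal model into a normal one is found in \citet{BasawaB-84}. The total variation bound uses the Malliavin--Stein method, see \citet{NourdinP-12}.

\section{Setting and the main results}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and scalar product of vectors and of matrices. The symbol $\cN$ denotes a $d\times d$ matrix with independent standard Gaussian entries, and $\RV_\beta$ is the class of functions regularly varying at infinity with index $\beta$.

Let $Z$ have the characteristic triplet $(\sigma\sigma^\top,b,\nu)$, so that
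\[
Z_t=\sigma W_t+\eta_t,\qquad
\eta_t=bt+\int_0^t\int_{|z|\leq1}z\,\tilde N(\di z,\di s)+\int_0^t\int_{|z|>1}z\,N(\di z,\di s),
\]
with a standard Brownian motion $W$ and an independent Poisson random measure $N$. We put
\[
H(R)=\nu(|z|>R),\qquad [Z]_T=T\sigma\sigma^\top+\sum_{s\leq T}\Delta Z_s\Delta Z_s^\top .
\]
The initial value $X_0$ is independent of $Z$ and its law is the same for all $\theta$. The solution of \eqref{e:X} is
\[
X_t=\ex^{-\theta t}X_0+\int_0^t\ex^{-\theta(t-s)}\,\di Z_s.
\]
Let $\P^\theta_T$ be its law on the Skorokhod space $\mathbb D$, restricted to the $\sigma$-algebra $\rG_T$ of the canonical filtration. We study the experiments
\begin{equation}\label{e:se}
\Big(\mathbb D,\rG_T,\{\P^\theta_T\}_{\theta\in\bR^{d\times d}}\Big)_{T>0}.
\end{equation}
The set of matrices all of whose eigenvalues have positive real parts is denoted by $\Theta_+$. Our only standing assumption is the following.

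\smallskip\noindent
\textbf{A}$_\sigma$: The $d\times d$ matrix $\sigma$ is invertible. For $d=1$ we take $\sigma>0$.
\smallskip

The jumps of $X$ are those of $Z$, so $\eta$ is a function of the observed path. This explains the assumption: if $\sigma=0$ and $d=1$, then $\theta$ can be read off from \eqref{e:X} unless $X$ vanishes identically. Define the random matrices
\[
S_T=\int_0^TX_sX_s^\top\,\di s,\qquad M_T=\int_0^T\di W_s\,X_s^\top .
\]

\begin{prp}\label{p:L}
Let \emph{\textbf{A}}$_\sigma$ hold. The measures $\P_T^\theta$ are equivalent, and under $\P^{\theta_0}_T$
\begin{equation}\label{e:L}
\ln\frac{\di\P^\theta_T}{\di\P^{\theta_0}_T}
=-\big\langle\sigma^{-1}(\theta-\theta_0),M_T\big\rangle-\frac12\big|\sigma^{-1}(\theta-\theta_0)S_T^{1/2}\big|^2 .
\end{equation}
The matrix $S_T$ is a.s.\ positive definite, and the maximum likelihood estimator satisfies $\hat\theta_T=\theta_0-\sigma M_TS_T^{-1}$.
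\end{prp}
\begin{proof}
For \eqref{e:L} see \cite[Theorem III.5.34]{JacodS-03}. For $v\neq0$ the process $v^\top X$ has quadratic variation at least $T|\sigma^\top v|^2>0$, hence $v^\top S_Tv>0$. It remains to maximize \eqref{e:L}.
\end{proof}

Let $\phi_T$ be deterministic invertible matrices (positive numbers if $d=1$), and substitute $\theta=\theta_0+u\phi_T$ in \eqref{e:L}. The experiments \eqref{e:se} are \emph{LAMN at $\theta_0$ with scaling $\phi_T$} if under $\P^{\theta_0}_T$
\begin{equation}\label{e:LAMN}
\big(M_T\phi_T^\top,\ \phi_TS_T\phi_T^\top\big)\tod\big(\cN\cI^{1/2},\ \cI\big),\quad T\to\infty,
\end{equation}
where $\cI$ is a.s.\ positive definite and independent of $\cN$. They are \emph{LAMN at $\theta_0$} if this holds for some scaling, and \emph{LAN} if moreover $\cI$ is deterministic.

For $d=1$ we introduce the truncated second moment
\[
V(R)=\sigma^2+\int(z^2\wedge R^2)\,\nu(\di z)=\sigma^2+2\int_0^RyH(y)\,\di y,
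\]
and the following condition.

\smallskip\noindent
\textbf{A}$_V$: $V\in\RV_{2-\alpha}$ for some $\alpha\in(0,2]$.
\smallskip

The function $V(R)/R^2$ is continuous and strictly decreases from $\infty$ to $0$. Hence there is a unique $\phi_T>0$ with
\begin{equation}\label{e:phi}
T\phi_T^2V(1/\phi_T)=1 .
\end{equation}
Let $\cS^{(\alpha/2)}$ be a positive random variable with
\begin{equation}\label{e:LT}
\E\ex^{-\lambda\cS^{(\alpha/2)}}=\ex^{-\Gamma(2-\frac\alpha2)\lambda^{\alpha/2}},\quad\lambda\geq0.
\end{equation}
It is $\alpha/2$-stable for $\alpha<2$ and equals $1$ for $\alpha=2$.

\begin{rem}
For $\alpha<2$, Karamata's theorem and the monotone density theorem show that \textbf{A}$_V$ is equivalent to $H\in\RV_{-\alpha}$. This is the hypothesis of \citet{GPR-20}, whose scaling is asymptotically a constant multiple of \eqref{e:phi}. The case $\alpha=2$ contains all square integrable $Z$. It also contains, for instance, $H(R)\sim R^{-2}$, for which $\phi_T\sim(T\ln T)^{-1/2}$.
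\end{rem}

Our first main result describes when the one-dimensional model is LAMN.

\begin{thm}\label{t:main}
Let $d=1$ and let \emph{\textbf{A}}$_\sigma$ hold.

\noindent
1. The experiments \eqref{e:se} are LAMN at $\theta_0>0$ if and only if \emph{\textbf{A}}$_V$ holds. In this case \eqref{e:LAMN} holds with the scaling \eqref{e:phi} and
\[
\cI=\frac{\cS^{(\alpha/2)}}{2\theta_0}\ \text{ if }\ \E Z_1^2=\infty,\qquad
\cI=\frac1{2\theta_0}+\frac{(\E Z_1)^2}{\theta_0^2\Var Z_1}\ \text{ if }\ \E Z_1^2<\infty .
\]
They are LAN at $\theta_0$ if and only if \emph{\textbf{A}}$_V$ holds with $\alpha=2$.

\noindent
2. They are LAMN at $\theta_0<0$ if and only if $\int_{|z|>1}\ln|z|\,\nu(\di z)<\infty$. In this case one can take
\[
\phi_T=\ex^{\theta_0T},\qquad \cI=\frac1{2|\theta_0|}\Big(X_0+\int_0^\infty\ex^{\theta_0s}\,\di Z_s\Big)^2 .
\]

\noindent
3. If $\E Z_1^2<\infty$ and $\E Z_1=0$, they are not LAMN at $\theta_0=0$. For every other $Z$, they are LAMN at $0$ with scaling $\phi_T$ if and only if $\phi_T^2\int_0^TZ_s^2\,\di s$ converges in law to an a.s.\ positive limit. This is so for $\phi_T=1/(a_T\sqrt T)$ if $a_T>0$ and $Z_T/a_T$ converges in law to a limit that is not a.s.\ zero.
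\end{thm}

The first part rests on the next estimate, which holds in every dimension. For $\theta\in\Theta_+$ put
\[
\Lambda_\theta(Q)=\int_0^\infty\ex^{-\theta t}Q\,\ex^{-\theta^\top t}\,\di t,\qquad m_T=\frac{\theta^{-1}\eta_T}{T},
\]
and define the positive definite matrix
\begin{equation}\label{e:G}
G_T=Tm_Tm_T^\top+\Lambda_\theta\Big([Z]_T+(X_0-m_T)(X_0-m_T)^\top\Big).
\end{equation}

\begin{thm}\label{t:key}
Let \emph{\textbf{A}}$_\sigma$ hold and let $\cK\subset\Theta_+$ be compact. There is a constant $C$, depending only on $\cK$ and not on $\sigma$, $b$, $\nu$ or $X_0$, such that
\[
\E^\theta\big|G_T^{-1/2}S_TG_T^{-1/2}-\Id\big|\leq\frac{C}{\sqrt T},\qquad\theta\in\cK,\ T>0 .
\]
For $d=1$ and $\theta>0$ we have $\E^\theta|S_T/G_T-1|\leq13/\sqrt{\theta T}$.
\end{thm}

The error is relative to $G_T$ in all directions at once. The estimate therefore remains informative when the eigenvalues of $G_T$ grow at different, or random, rates.

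\begin{cor}\label{c:multi}
Let \emph{\textbf{A}}$_\sigma$ hold and $\theta_0\in\Theta_+$.

\noindent
1. The experiments \eqref{e:se} are LAMN at $\theta_0$ with scaling $\phi_T$ if and only if $\phi_TG_T\phi_T^\top$ converges in law to an a.s.\ positive definite limit. This limit is $\cI$.

\noindent
2. Suppose that $T\nu(c_T^{-1}\,\cdot\,)\to\nu_*$ vaguely on $[-\infty,\infty]^d\setminus\{0\}$ for some $c_T\downarrow0$. Let $\nu_*$ be a measure on $\bR^d\setminus\{0\}$ which is homogeneous of order $-\alpha$, $\alpha\in(0,2)$, and is not carried by a proper $\theta_0$-invariant subspace. Then LAMN holds with $\phi_T=c_T\Id$ and $\cI=\Lambda_{\theta_0}(\sum_kx_kx_k^\top)$, where $\{x_k\}$ is a Poisson point process with intensity $\nu_*$.
\end{cor}

We now turn to the maximum likelihood estimator. If $\theta$ is the true parameter, its normalized error is
\[
F_T:=\sigma^{-1}(\hat\theta_T-\theta)S_T^{1/2}=-M_TS_T^{-1/2}.
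\]

\begin{thm}\label{t:normal}
Let \emph{\textbf{A}}$_\sigma$ hold.

\noindent
1. For every bounded continuous function $\ell$ we have $\E^\theta\ell(F_T)\to\E\ell(\cN)$, uniformly in $\theta$ from a compact subset of $\Theta_+$ and uniformly in $\sigma$, $b$, $\nu$ and the law of $X_0$.

\noindent
2. Let $d=1$ and $\theta\in\bR$. The convergence $F_T\tod\cN$ fails if and only if $\theta=0$, $\E Z_1^2<\infty$ and $\E Z_1=0$.

\noindent
3. Let $d=1$ and $\theta>0$. Then for all $T>0$
\begin{equation}\label{e:TV}
\sup_{B\text{ Borel}}\big|\P^\theta_T(F_T\in B)-\P(\cN\in B)\big|\leq\frac{28}{\sqrt{\theta T}} .
\end{equation}
For $Z=\sigma W$ and $X_0=0$ the left-hand side is of exact order $T^{-1/2}$.
\end{thm}

Whenever LAMN holds, $(\hat\theta_T-\theta_0)\phi_T^{-1}$ is the central sequence, so that $\hat\theta_T$ is efficient in the sense of \cite[Theorems 7.10 and 7.12]{Hoepfner-14}. The last theorem gives efficiency without LAMN. We write $\lambda_{\min}$ for the smallest eigenvalue.

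\begin{thm}\label{t:eff}
Let \emph{\textbf{A}}$_\sigma$ hold and $\theta_0\in\Theta_+$. Let $\delta_T\to0$ be positive numbers with $\delta_T^2\lambda_{\min}([Z]_T)\toP\infty$; for this it suffices that $\delta_T\sqrt T\to\infty$. Let $\ell\colon\bR^{d\times d}\to[0,\infty)$ be bounded, continuous and even, with convex sets $\{\ell\leq c\}$. Then for any estimators $\tilde\theta_T$
\[
\liminf_{T\to\infty}\ \sup_{|\theta-\theta_0|\leq\delta_T}\E^\theta\ell\big(\sigma^{-1}(\tilde\theta_T-\theta)S_T^{1/2}\big)\geq\E\ell(\cN).
\]
For $\tilde\theta_T=\hat\theta_T$ the supremum converges to $\E\ell(\cN)$.
\end{thm}

\begin{exa}\label{x:log}
Let $d=1$, $\theta>0$ and $H(R)=(\ln R)^{-2}$ for large $R$. Then $V\in\RV_2$, so the model is not LAMN, although $X$ has an invariant law. Theorems \ref{t:normal} and \ref{t:eff} still apply. The order of magnitude of the error is itself random:
\[
\P_T^\theta\big(|\hat\theta_T-\theta|\geq\ex^{-x\sqrt T}\big)\to\ex^{-1/x^2},\quad x>0 .
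\]
\end{exa}

Section \ref{s:aux} collects five lemmas, and Section \ref{s:proofs} contains the proofs of the statements above.

\section{Auxiliary results}\label{s:aux}

Assumption \textbf{A}$_\sigma$ is in force from now on. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2[0,T]$, and $\|\cdot\|_p$ for the norm of $L^p[0,\infty)$. Let $\rA$ be the $\sigma$-algebra generated by $X_0$ and the whole process $\eta$. It is independent of $W$.

The first lemma says that the response of $X$ to a jump is localized in time, uniformly in the direction of the jump and in the direction of observation.

\begin{lem}\label{l:norms}
For each compact $\cK\subset\Theta_+$ there is $\kappa>0$ such that every function $g(t)=v^\top\ex^{-\theta t}z$, with $\theta\in\cK$ and $v,z\in\bR^d$, satisfies
\[
\|g\|_1^2\leq\kappa\|g\|_2^2,\qquad\int_0^\infty tg(t)^2\,\di t\leq\kappa\|g\|_2^2 .
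\]
For $d=1$ and $\cK=\{\theta\}$ one can take $\kappa=2/\theta$.
\end{lem}
\begin{proof}
By the Cayley--Hamilton theorem, $y=(g,g',\dots,g^{(d-1)})^\top$ solves $y'=C_\theta y$, where $C_\theta$ is the companion matrix of the characteristic polynomial of $-\theta$. This matrix is continuous in $\theta$ and has the eigenvalues of $-\theta$. Hence $|y(t)|\leq c\,\ex^{-t/c}|y(0)|$ for some $c=c(\cK)$, and both left-hand sides are at most $c_1|y(0)|^2$.

The squared $L^2$-norm of the first coordinate of $\ex^{tC_\theta}y_0$ is a positive definite quadratic form in $y_0\in\bR^d$, continuous in $\theta$. By compactness, $\|g\|_2^2\geq c_2|y(0)|^2$ with $c_2>0$. The case $d=1$ is a direct computation.
\end{proof}

The next lemma shows that it is enough to approximate $S_T$ by an $\rA$-measurable matrix.

\begin{lem}\label{l:crit}
Let $\bar S_T$ be $\rA$-measurable positive definite matrices such that
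\[
E_T:=\bar S_T^{-1/2}S_T\bar S_T^{-1/2}-\Id\toP0 .
\]
1. Then $F_T\tod\cN$. This remains true if $\theta$, the triplet and the law of $X_0$ depend on $T$.

\noindent
2. For an a.s.\ positive definite $\cI$, the convergence \eqref{e:LAMN} holds if and only if $\phi_T\bar S_T\phi_T^\top\tod\cI$.
\end{lem}
\begin{proof}
Let $B_T$ be $\rA$-measurable matrices with $B_T\bar S_TB_T^\top=\Id$. Since $B_T\bar S_T^{1/2}$ is orthogonal, $B_TS_TB_T^\top\toP\Id$. Fix a matrix $u$. In the filtration generated by $\rA$ and $W$, the process $\mu_t=\langle u,M_tB_T^\top\rangle$ is a continuous local martingale with
\[
[\mu]_T=\tr(uB_TS_TB_T^\top u^\top)\toP|u|^2 .
\]
Let $\tau=T\wedge\inf\{t\colon[\mu]_t\geq|u|^2+1\}$. The variable $\exp(\ii\mu_\tau+\frac12[\mu]_\tau)$ has conditional mean $1$ given $\rA$. Its difference from $\exp(\ii\mu_T+\frac12|u|^2)$ is uniformly bounded and tends to $0$ in probability. Therefore
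\begin{equation}\label{e:clt}
\E\big[\ex^{\ii\langle u,M_TB_T^\top\rangle}\,\big|\,\rA\big]\to\ex^{-|u|^2/2}\quad\text{in }L^1 .
\end{equation}
This argument allows the model to vary with $T$.

1. By \eqref{e:clt}, $M_T\bar S_T^{-1/2}\tod\cN$, so it suffices to show that $\bar S_T^{-1/2}S_T^{1/2}\toP\Id$. We drop the index $T$. Let $x$ and $y$ be eigenvectors of $\bar S$ and $S$ with eigenvalues $\bar s$ and $s$, and let $r=\sqrt{s/\bar s}$. Then
\[
x^\top(\bar S^{-1/2}S^{1/2}-\Id)y=(r-1)\,x^\top y,\qquad
x^\top E\bar S^{1/2}S^{-1/2}y=(r-r^{-1})\,x^\top y .
\]
We have $|r-1|\leq|r-r^{-1}|$. Summing the squares over orthonormal eigenbases gives, on the event $|E|\leq1/2$,
\[
|\bar S^{-1/2}S^{1/2}-\Id|\leq|E\bar S^{1/2}S^{-1/2}|\leq\sqrt2\,|E| .
\]
In the last step we used $\bar S^{1/2}S^{-1}\bar S^{1/2}=(\Id+E)^{-1}$.

2. Put $\cI_T=\phi_T\bar S_T\phi_T^\top$. As quadratic forms,
\[
(1-|E_T|)\cI_T\leq\phi_TS_T\phi_T^\top\leq(1+|E_T|)\cI_T.
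\]
So if one of $\cI_T$ and $\phi_TS_T\phi_T^\top$ converges in law, their difference tends to $0$ in probability. This proves necessity. Conversely, let $\cI_T\tod\cI$ and take $B_T=\cI_T^{-1/2}\phi_T$. As $\cI_T$ is $\rA$-measurable, \eqref{e:clt} gives $(M_TB_T^\top,\cI_T)\tod(\cN,\cI)$ with independent components. Finally, $M_T\phi_T^\top=M_TB_T^\top\cI_T^{1/2}$.
\end{proof}

The following two lemmas will identify the limit of $G_T$.

\begin{lem}\label{l:mean}
If $\int|z|^2\nu(\di z)=\infty$, then a.s.
\[
\frac{\tr[Z]_T}{T}\to\infty\quad\text{and}\quad\frac{|\eta_T|^2}{T\tr[Z]_T}\to0 .
\]
\end{lem}
\begin{proof}
The first limit is the law of large numbers. For $R>1$ write $\eta=\eta'+\eta''$, where $\eta''_T$ is the sum of the $n_T$ jumps on $[0,T]$ whose modulus exceeds $R$. The L\'evy process $\eta'$ is integrable, so $|\eta_T'|^2/T=O(T)=o(\tr[Z]_T)$. Further, $|\eta''_T|^2\leq n_T\tr[Z]_T$ by the Cauchy--Schwarz inequality, and $n_T/T\to H(R)$. The upper limit of the second ratio is thus at most $2H(R)$, and $R$ is arbitrary.
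\end{proof}

\begin{lem}\label{l:sub}
Let $d=1$. There are $\phi_T>0$ for which $\phi_T^2[Z]_T$ converges in law to a limit in $(0,\infty)$ if and only if \emph{\textbf{A}}$_V$ holds. In this case $\phi_T^2[Z]_T\tod\cS^{(\alpha/2)}$ for the scaling \eqref{e:phi}.
\end{lem}
\begin{proof}
This is the classical argument for domains of attraction on the half-line. We have $\E\ex^{-\lambda[Z]_T}=\ex^{-T\Psi(\lambda)}$, where
\[
\Psi(\lambda)=\sigma^2\lambda+\int(1-\ex^{-\lambda z^2})\,\nu(\di z)=\lambda\Big(\sigma^2+\int_0^\infty\ex^{-\lambda x}H(\sqrt x)\,\di x\Big).
\]
Thus $\Psi(\lambda)/\lambda$ is the Laplace transform of the measure on $[0,\infty)$ with distribution function $V(\sqrt x)$. Let $\alpha\in(0,2]$. By Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BinghamGT-87}, $V\in\RV_{2-\alpha}$ if and only if $\Psi$ varies regularly at $0$ with index $\alpha/2$, and then
\[
\Psi(\lambda)\sim\Gamma\Big(2-\frac\alpha2\Big)\lambda V(\lambda^{-1/2}),\quad\lambda\downarrow0 .
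\]
Under \textbf{A}$_V$ and \eqref{e:phi} we get $T\Psi(\lambda\phi_T^2)\to\Gamma(2-\frac\alpha2)\lambda^{\alpha/2}$, which is \eqref{e:LT}.

Conversely, let $\phi_T^2[Z]_T\tod\zeta\in(0,\infty)$. Then
\[
n\Psi(\lambda\phi_n^2)\to\Psi_*(\lambda):=-\ln\E\ex^{-\lambda\zeta}\in(0,\infty),\quad\lambda>0,
\]
and in particular $\phi_n\to0$. A monotone function with this property varies regularly at $0$ with some index $\beta$, and $\Psi_*(\lambda)=c\lambda^\beta$, see \cite[Section VIII.8, Lemma 3]{Feller-71}. Since $\Psi_*$ is concave and $\Psi_*(0+)=0$, we have $\beta\in(0,1]$. Hence \textbf{A}$_V$ holds with $\alpha=2\beta$.
\end{proof}

The last lemma treats those cases with $\theta\leq0$ in which the contribution of $W$ to $X$ is negligible.

\begin{lem}\label{l:nonerg}
Let $d=1$ and suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\theta=0$, $Z_1$ is not a centred square integrable variable, and $r_T=T$;
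\item[(b)] $\theta<0$, $\int_{|z|>1}\ln|z|\,\nu(\di z)=\infty$, and $r_T=\ex^{|\theta|T}$.
\end{itemize}
Then $S_T/r_T^2\toP\infty$, and there are $\rA$-measurable $\bar S_T>0$ with $S_T/\bar S_T\toP1$.
\end{lem}
\begin{proof}
We use the concentration inequality for an infinitely divisible variable $\zeta$ with L\'evy measure $\Pi$, see \cite[Chapter III]{Petrov-75}: with an absolute constant $C$,
\begin{equation}\label{e:conc}
\sup_x\P(|\zeta-x|\leq\lambda)\leq C\Big(\int\Big(\frac{z^2}{\lambda^2}\wedge1\Big)\Pi(\di z)\Big)^{-1/2},\quad\lambda>0 .
\end{equation}
Fix $A>0$.

(a) If $\E Z_1^2<\infty$, then $S_T/T^3\to(\E Z_1)^2/3>0$ a.s. Otherwise \eqref{e:conc} gives
\[
\sup_{T/2\leq t\leq T}\P(|X_t|\leq A\sqrt T)\leq C\Big(\frac1{2A^2}\int(z^2\wedge A^2T)\,\nu(\di z)\Big)^{-1/2}\to0 .
\]
By Fubini's theorem and Markov's inequality, with probability tending to one $|X_t|>A\sqrt T$ on at least half of $[T/2,T]$. On this event $S_T\geq A^2T^2/4$.

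(b) We have $\ex^{\theta t}X_t=X_0+\int_0^t\ex^{\theta s}\di Z_s$. The L\'evy measure of the integral gives the set $\{|z|>A\}$ the mass $\int_0^tH(A\ex^{|\theta|s})\,\di s$, which tends to infinity because the logarithmic moment is infinite. By \eqref{e:conc}, $\P(|X_t|\leq A\ex^{|\theta|t})\to0$ as $t\to\infty$. Arguing as in (a) on $[T-1,T]$, we find that $S_T\geq A^2\ex^{2|\theta|(T-1)}/2$ with probability tending to one.

This proves the first claim. Now write $X=f+\sigma Y$, where $Y_t=\int_0^t\ex^{-\theta(t-s)}\di W_s$ and $f$ is $\rA$-measurable. In both cases $\E\|Y\|^2=O(r_T^2)$, so $\|Y\|/\|X\|\toP0$. Hence we can take $\bar S_T=\|f\|^2\vee1$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\noindent\textit{Proof of Theorem \ref{t:key}.}
Fix $T$. We may construct the jumps of $Z$ on $[0,T]$ as follows. Their sizes $J_1,J_2,\dots$, listed by decreasing modulus, form a Poisson point process with intensity $T\nu$. Their times $\tau_1,\tau_2,\dots$ are independent and uniform on $[0,T]$, and independent of the sizes, of $X_0$ and of $W$. If there are only finitely many jumps, the remaining $J_j$ are set to zero.

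Let $\rB$ be generated by $X_0$ and the sizes. Then $\eta_T$, $[Z]_T$ and $G_T$ are $\rB$-measurable. Write $\E'=\E[\,\cdot\,|\rB]$ and $\e=\kappa/T$, with $\kappa$ from Lemma \ref{l:norms}. We shall prove that
\begin{equation}\label{e:scalar}
\E'\big|v^\top S_Tv-1\big|\leq9\sqrt\e
\end{equation}
for every $\rB$-measurable vector $v$ with $v^\top G_Tv=1$.

This implies the theorem. Indeed, take $v=G_T^{-1/2}w$ with $w=e_i$ and with $w=(e_i\pm e_j)/\sqrt2$, where $e_1,\dots,e_d$ is the standard basis. By polarization, every entry of $G_T^{-1/2}S_TG_T^{-1/2}-\Id$ has absolute mean at most $9\sqrt\e$. So $C=9d^2\sqrt\kappa$ will do, and for $d=1$ we have $9\sqrt{2/\theta}\leq13/\sqrt\theta$.

\smallskip
\textit{Step 1: decomposition.}
Put $g_z(t)=v^\top\ex^{-\theta t}z\,\bI(t\geq0)$, and abbreviate $g_j=g_{J_j}$ and $g_*=g_{X_0-m_T}$. Define the following elements of $L^2[0,T]$:
\begin{align*}
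a(t)&=v^\top m_T+g_*(t),\\
\xi_0(t)&=\sum_{i=1}^d\int_0^tg_{\sigma e_i}(t-s)\,\di W^i_s,\\
\xi_j(t)&=g_j(t-\tau_j)-\bar g_j(t),\qquad\bar g_j(t)=\frac1T\int_0^tg_j(s)\,\di s,\quad j\geq1 .
\end{align*}
Given $\rB$, the function $a$ is fixed and the $\xi_j$, $j\geq0$, are independent and centred. Set
\[
p=T(v^\top m_T)^2,\quad q_*=\|g_*\|_2^2,\quad q_0=T\sum_{i=1}^d\|g_{\sigma e_i}\|_2^2,\quad q_j=\|g_j\|_2^2,\ j\geq1 .
\]
By \eqref{e:G}, the normalization of $v$ reads
\begin{equation}\label{e:one}
p+q_*+\sum_{j\geq0}q_j=1 .
\end{equation}
Clearly $\E'\|\xi_j\|^2\leq q_j$, so $\sum_j\xi_j$ converges in $L^2[0,T]$ in conditional mean square. We claim that
\begin{equation}\label{e:dec}
v^\top X=a+\sum_{j\geq0}\xi_j .
\end{equation}
The drift and the compensators are linear in $t$. The L\'evy--It\^o decomposition therefore gives, uniformly on $[0,T]$ in probability,
\[
\eta_t=\frac tT\eta_T+\lim_{\delta\downarrow0}\sum_{|J_j|>\delta}J_j\Big(\bI(\tau_j\leq t)-\frac tT\Big).
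\]
We apply to this identity the linear map
\[
w\mapsto\int_0^t\ex^{-\theta(t-s)}\di w_s=w_t-\theta\int_0^t\ex^{-\theta(t-s)}w_s\,\di s,
\]
which is continuous in the uniform norm. The first term is sent to $(\Id-\ex^{-\theta t})m_T$. The image of the $j$th summand, multiplied by $v^\top$, is $\xi_j$. Adding the contributions of $X_0$ and $W$ gives \eqref{e:dec}.

Note that $v^\top S_Tv=\|v^\top X\|^2$ and $\|a\|^2\leq2(p+q_*)\leq2$. Hence $\E'v^\top S_Tv\leq2$, and \eqref{e:scalar} holds if $\e>1$. From now on $\e\leq1$.

\smallskip
\textit{Step 2: the cross terms.}
For every fixed $\psi\in L^2[0,T]$ and every $j\geq0$,
\begin{equation}\label{e:cov}
\E'(\xi_j,\psi)^2\leq\e q_j\|\psi\|^2 .
\end{equation}
For $j\geq1$ this follows from Young's convolution inequality and Lemma \ref{l:norms}:
\[
\E'(\xi_j,\psi)^2\leq\frac1T\int_0^T\Big(\int_0^Tg_j(t-s)\psi(t)\,\di t\Big)^2\di s\leq\frac{\|g_j\|_1^2}{T}\|\psi\|^2\leq\e q_j\|\psi\|^2 .
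\]
For $j=0$ the It\^o isometry gives in the same way the bound $\sum_i\|g_{\sigma e_i}\|_1^2\|\psi\|^2\leq\e q_0\|\psi\|^2$.

In the sums below let $0\leq j,k\leq n$. By \eqref{e:one} and \eqref{e:cov},
\begin{equation}\label{e:lin}
\E'\Big(2\sum_j(a,\xi_j)\Big)^2\leq4\e\|a\|^2\leq8\e .
\end{equation}
The variables $(\xi_j,\xi_k)$, $j<k$, are pairwise orthogonal. Conditioning on $\xi_k$ and using \eqref{e:cov}, we obtain $\E'(\xi_j,\xi_k)^2\leq\e q_jq_k$. Hence
\begin{equation}\label{e:off}
\E'\Big(2\sum_{j<k}(\xi_j,\xi_k)\Big)^2\leq4\e\sum_{j<k}q_jq_k\leq2\e .
\end{equation}

\smallskip
\textit{Step 3: the diagonal terms.}
By Lemma \ref{l:norms},
\begin{equation}\label{e:a}
\big|\|a\|^2-p-q_*\big|\leq2|v^\top m_T|\,\|g_*\|_1+\int_T^\infty g_*^2\,\di t
\leq2\sqrt{\e pq_*}+\e q_*\leq2\sqrt\e\,(p+q_*).
\end{equation}
Let $j\geq1$. Since $|\bar g_j|\leq\|g_j\|_1/T$, both $\|\bar g_j\|^2$ and $|(g_j(\cdot-\tau_j),\bar g_j)|$ are at most $\|g_j\|_1^2/T\leq\e q_j$. Moreover,
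\[
\E'\big|q_j-\|g_j(\cdot-\tau_j)\|^2\big|=\frac1T\int_0^T\int_{s}^\infty g_j(t)^2\,\di t\,\di s\leq\frac1T\int_0^\infty tg_j(t)^2\,\di t\leq\e q_j .
\]
Thus $\E'|\|\xi_j\|^2-q_j|\leq4\e q_j$.

For $j=0$ the same computation yields $0\leq q_0-\E'\|\xi_0\|^2\leq\e q_0$. The element $\xi_0$ is Gaussian. Its covariance operator $C_0$ has trace at most $q_0$, and norm at most $\e q_0$ by \eqref{e:cov}. So the conditional variance of $\|\xi_0\|^2$ is $2\tr C_0^2\leq2\e q_0^2$. Altogether
\begin{equation}\label{e:diag}
\E'\big|\|\xi_j\|^2-q_j\big|\leq4\sqrt\e\,q_j,\quad j\geq0 .
\end{equation}
Combining \eqref{e:lin}--\eqref{e:diag} with \eqref{e:one}, we get
\[
\E'\Big|\Big\|a+\sum_{j\leq n}\xi_j\Big\|^2-p-q_*-\sum_{j\leq n}q_j\Big|\leq(4+\sqrt8+\sqrt2)\sqrt\e\leq9\sqrt\e .
\]
Letting $n\to\infty$ gives \eqref{e:scalar}. \hfill$\Box$

\bigskip
\noindent\textit{Proof of Corollary \ref{c:multi}.}
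The first part follows from Theorem \ref{t:key} and Lemma \ref{l:crit} with $\bar S_T=G_T$.

In the second part, the Poisson point processes $\{c_T\Delta Z_s\colon s\leq T\}$ converge in law to $\{x_k\}$. Hence for each $\delta>0$ the contribution of the jumps with $c_T|\Delta Z_s|>\delta$ to $c_T^2[Z]_T$ converges in law to $\sum_{|x_k|>\delta}x_kx_k^\top$. The trace of the remainder has mean
\[
Tc_T^2\Big(|\sigma|^2+\int_{|z|\leq\delta/c_T}|z|^2\,\nu(\di z)\Big).
\]
Since $H\in\RV_{-\alpha}$, Karamata's theorem shows that this tends to a constant multiple of $\delta^{2-\alpha}$. Thus $c_T^2[Z]_T\tod\sum_kx_kx_k^\top$. By Lemma \ref{l:mean} the terms of \eqref{e:G} containing $m_T$ or $X_0$ are $o(\tr[Z]_T)$, so $c_T^2G_T\tod\cI$.

It remains to show that $\cI$ is positive definite. An open cone of positive $\nu_*$-measure has infinite measure, so it a.s.\ contains some $x_k$. Taking narrow cones around a maximal linearly independent subset of the support of $\nu_*$, we see that the span of the $x_k$ a.s.\ contains this support. The span of $\{\ex^{-\theta_0t}x_k\colon t\geq0,\,k\geq1\}$ then contains the support and is $\theta_0$-invariant, so it is $\bR^d$. If $v^\top\cI v=0$, then $v$ is orthogonal to this span, and $v=0$. \hfill$\Box$

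\bigskip
\noindent\textit{Proof of Theorem \ref{t:main}.}
1. For $d=1$,
\[
G_T=\frac{\eta_T^2}{\theta_0^2T}+\frac{[Z]_T+(X_0-m_T)^2}{2\theta_0}.
\]
If $\E Z_1^2=\infty$, then $2\theta_0G_T/[Z]_T\to1$ a.s.\ by Lemma \ref{l:mean}. The equivalence and the form of $\cI$ follow from Corollary \ref{c:multi} and Lemma \ref{l:sub}.

If $\E Z_1^2<\infty$, then $V(R)\to\Var Z_1$. So \textbf{A}$_V$ holds with $\alpha=2$, and $T\phi_T^2\to1/\Var Z_1$. By the law of large numbers, $G_T/T\to(\E Z_1)^2/\theta_0^2+\Var Z_1/(2\theta_0)$ a.s., and Corollary \ref{c:multi} applies again.

By the convergence of types theorem, the law of $\cI$ is unique up to a constant factor. It is degenerate exactly when $\alpha=2$.

\smallskip
2. Put $\gamma=-\theta_0>0$ and $U_t=\ex^{-\gamma t}X_t=X_0+\int_0^t\ex^{-\gamma s}\di Z_s$.

Suppose first that the logarithmic moment is finite. The integral converges in law by \cite[Theorem 17.5]{Sato-99}, and hence a.s., because its increments are independent. The limit $U_\infty$ has an independent non-degenerate Gaussian summand, so $U_\infty\neq0$ a.s. Clearly $\ex^{-2\gamma T}S_T\to U_\infty^2/(2\gamma)$ a.s. Write
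\[
M_T=M_{T/2}+\int_{T/2}^T\ex^{\gamma s}(U_s-U_{T/2})\,\di W_s+U_{T/2}\int_{T/2}^T\ex^{\gamma s}\,\di W_s .
\]
The quadratic variations of the first two terms are $o(\ex^{2\gamma T})$ a.s., so these terms are $o(\ex^{\gamma T})$ in probability. The last integral, multiplied by $\ex^{-\gamma T}$, is independent of $U_{T/2}$ and centred Gaussian with variance tending to $1/(2\gamma)$. This gives \eqref{e:LAMN}.

Suppose now that the logarithmic moment is infinite and that $\phi_T^2S_T\tod\cI\in(0,\infty)$. Lemma \ref{l:nonerg} then forces
\begin{equation}\label{e:fast}
\phi_T\ex^{\gamma T}\to0 .
\end{equation}
The processes $X_t-\ex^{\gamma t}X_0$ and $X_{1+t}-\ex^{\gamma t}X_1$, $t\geq0$, have the same law. By \eqref{e:fast}, the $L^2[0,T]$-norms of the subtracted terms are $o(1/\phi_T)$, and $\phi_T^2S_1\to0$. Hence $\phi_T^2S_{T+1}\tod\cI$. Since also $\phi_{T+1}^2S_{T+1}\tod\cI$, convergence of types gives $\phi_{T+1}/\phi_T\to1$. Then $\ln\phi_n=o(n)$ along the integers, which contradicts \eqref{e:fast}.

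\smallskip
3. Let $\E Z_1=0$ and $s^2=\E Z_1^2<\infty$, and put $\rho=\sigma/s\in(0,1]$. The pair $(Z_{tT}/(s\sqrt T),W_{tT}/\sqrt T)_{t\leq1}$ converges in law to $(B,\rho B+\sqrt{1-\rho^2}B')$, where $B$ and $B'$ are independent Brownian motions. The integrators $W_{tT}/\sqrt T$ are standard Brownian motions, so the stochastic integrals converge jointly with this pair \cite[Theorem VI.6.22]{JacodS-03}. Therefore
\[
-F_T\tod\rho\zeta+\sqrt{1-\rho^2}\,\cN,\qquad\zeta=\frac{B_1^2-1}{2(\int_0^1B_t^2\,\di t)^{1/2}},
\]
with $\cN$ independent of $\zeta$. If this limit were standard Gaussian, division of characteristic functions would show that $\zeta$ is standard Gaussian too. But $\P(\zeta<0)=\P(|B_1|<1)\neq1/2$. So $F_T\tod\cN$ fails. As \eqref{e:LAMN} implies $F_T\tod\cN$, LAMN fails as well.

For every other $Z$, Lemmas \ref{l:nonerg} and \ref{l:crit} show that LAMN is equivalent to the convergence of $\phi_T^2S_T$ to a positive limit. We may replace $S_T=\|X_0+Z\|^2$ by $\|Z\|^2$, since $S_T/T^2\toP\infty$.

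Finally, let $Z_T/a_T$ have a limit in law that is not a.s.\ zero. Then $(Z_{tT}/a_T)_{t\geq0}$ converges in law to a non-zero L\'evy process $Z^*$ \cite[Corollary VII.3.6]{JacodS-03}. As a limit of sums normalized without centring, $Z^*$ is strictly stable, possibly a pure drift. In particular $Z_t^*\neq0$ a.s.\ for each $t>0$. Hence $\|Z\|^2/(Ta_T^2)\tod\int_0^1(Z_t^*)^2\,\di t>0$. \hfill$\Box$

\bigskip
\noindent\textit{Proof of Theorem \ref{t:normal}.}
1. By Theorem \ref{t:key}, the first part of Lemma \ref{l:crit} applies along every sequence of models with $\theta\in\cK$ and $T\to\infty$. This is the asserted uniformity.

\smallskip
2. The case $\theta>0$ has just been treated. If $\theta<0$ and the logarithmic moment is finite, the convergence follows from LAMN. In the cases (a) and (b) of Lemma \ref{l:nonerg} it follows from Lemma \ref{l:crit}. Its failure in the remaining case was shown in the previous proof.

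\smallskip
3. Replacing $X_t$ by $\sqrt\theta X_{t/\theta}/\sigma$ and $T$ by $\theta T$ does not change $F_T$. So we may assume that $\theta=\sigma=1$, and also that $T\geq1$, since otherwise \eqref{e:TV} is trivial. It suffices to prove the bound conditionally on $\rA$. Then $X=f+Y$, where $f\in L^2[0,T]$ is deterministic and $Y_t=\int_0^t\ex^{-(t-s)}\di W_s$.

The operator $K\psi(t)=\int_0^t\ex^{-(t-s)}\psi(s)\,\di s$ on $L^2[0,T]$ has norm at most $1$. We drop the index $T$ and put
\[
D=\E S,\qquad Q=(X,KX),\qquad M'=\int_0^T(KX)_t\,\di W_t .
\]
Then
\[
|Q|\leq S,\qquad\E M^2=D,\qquad\E M'^2\leq D,\qquad D\geq\E\|Y\|^2\geq\frac T2-\frac14\geq\frac T4 .
\]

Let $\cD$ be the Malliavin derivative; for the rules used below see \cite[Chapter 2]{NourdinP-12}. The variables $S$ and $M$ lie in the sum of the Wiener chaoses of order at most two, and
\[
\cD S=2K^*X,\qquad\cD_sM=X_s+\int_s^T\ex^{-(t-s)}\,\di W_t .
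\]
Since $X$ is adapted, the stochastic Fubini theorem gives
\begin{equation}\label{e:XD}
(X,\cD S)=2Q,\qquad(X,\cD M)=S+M' .
\end{equation}
By the Poincar\'e inequality, $\Var S\leq\E\|\cD S\|^2\leq4D$. Hence $\P(S<D/2)\leq16/D$.

Let $h(x)=(x\vee\frac D2)^{-1/2}$ and $F=Mh(S)$, so that $F=-F_T$ on $\{S\geq D/2\}$. The function $h$ is Lipschitz. The variable $S$ has a density, being a non-constant element of a finite sum of chaoses, so the chain rule applies to $h(S)$. Let $g$ be a $C^1$ function with $g$ and $g'$ bounded. The duality between $\cD$ and the It\^o integral gives
\[
\E[Fg(F)]=\E\big(X,\cD[h(S)g(F)]\big).
\]
Using \eqref{e:XD} and writing $h$, $h'$ for $h(S)$, $h'(S)$, we obtain
\begin{equation}\label{e:stein}
\E\big[Fg(F)-g'(F)\big]=\E\big[2h'Q\,g(F)\big]+\E\Big[g'(F)\big(h^2S-1+h^2M'+2hh'QM\big)\Big].
\end{equation}
Here $h\leq\sqrt{2/D}$, $|2h'Q|\leq\sqrt{2/D}$ and $|h^2S-1|\leq\bI(S<D/2)$.

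By Stein's method, the total variation distance between $F$ and $\cN$ is at most the supremum of the left-hand side of \eqref{e:stein} over $g$ with $|g|\leq\sqrt{\pi/2}$ and $|g'|\leq2$, see \cite[Theorem 3.3.1]{NourdinP-12}. Continuous test functions suffice for this distance, so $g$ may be taken in $C^1$. Adding $\P(F\neq-F_T)$, we bound the distance between $F_T$ and $\cN$ by
\[
\frac{\sqrt\pi}{\sqrt D}+2\Big(\frac{16}D+\frac2{\sqrt D}+\frac2{\sqrt D}\Big)+\frac{16}D=\frac{8+\sqrt\pi}{\sqrt D}+\frac{48}D .
\]
For $\sqrt D\geq14$ this is at most $14/\sqrt D$, and for $\sqrt D<14$ the bound $14/\sqrt D$ is trivial. As $D\geq T/4$, we get \eqref{e:TV}.

For the lower bound let $f=0$. The pair $(Y,KY)$ is an ergodic Gaussian Ornstein--Uhlenbeck process, and we have $D\sim T/2$ and
\[
S/D\toP1,\qquad Q/D\toP\tfrac12,\qquad\|KX\|^2/D\toP\tfrac12 .
\]
By the martingale central limit theorem, $(M,M')/\sqrt D\tod(\cN,\frac12\cN+\frac12\cN')$, where $\cN'$ is an independent copy of $\cN$. Also $2\sqrt Dh'Q\toP-\frac12$.

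Multiply \eqref{e:stein} by $\sqrt D$. The contribution of $h^2S-1$ tends to $0$, and the other terms are bounded in $L^2$. Therefore
\[
\sqrt D\,\E\big[Fg(F)-g'(F)\big]\to-\tfrac12\E g(\cN)+\tfrac12\E[g'(\cN)\cN']=-\tfrac12\E g(\cN).
\]
For $g(x)=\ex^{-x^2}$ the limit is not zero, while $xg(x)-g'(x)=3x\ex^{-x^2}$ is bounded and has Gaussian mean zero. Since $\P(F\neq-F_T)=O(1/T)$, the distance in \eqref{e:TV} is at least $c/\sqrt T$ for some $c>0$ and all large $T$. \hfill$\Box$

\bigskip
\noindent\textit{Proof of Theorem \ref{t:eff}.}
For large $T$ the balls $U_T=\{|\theta-\theta_0|\leq\delta_T\}$ lie in a fixed compact subset of $\Theta_+$. The claim about $\hat\theta_T$ thus follows from the first part of Theorem \ref{t:normal}.

For the lower bound, let $\pi_T$ be the uniform prior on $U_T$. Let $\gamma_T$ be the conditional law, given the observation, of $\hat\theta_T+\sigma\cN S_T^{-1/2}$, where $\cN$ is independent of the observation. By \eqref{e:L}, the likelihood is proportional to $\exp(-\frac12|\sigma^{-1}(\theta-\hat\theta_T)S_T^{1/2}|^2)$. So the posterior is $\gamma_T$ conditioned on $U_T$.

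By the inequality of \citet{Anderson-55}, $\E\ell(x-\cN)\geq\E\ell(\cN)$ for every matrix $x$. Hence the posterior risk of any $\tilde\theta_T$ is at least
\[
\int_{U_T}\ell\big(\sigma^{-1}(\tilde\theta_T-\theta)S_T^{1/2}\big)\,\gamma_T(\di\theta)\geq\E\ell(\cN)-\gamma_T(U_T^c)\sup\ell .
\]
The maximal risk dominates the Bayes risk. It therefore remains to show that
\begin{equation}\label{e:bayes}
\int\E^\theta\gamma_T(U_T^c)\,\pi_T(\di\theta)\to0 .
\end{equation}
We have $G_T\geq\lambda_{\min}([Z]_T)\Lambda_\theta(\Id)\geq c\lambda_{\min}([Z]_T)\Id$ with $c>0$ independent of $\theta\in U_T$. Theorem \ref{t:key} then gives $|S_T^{-1/2}|/\delta_T\to0$ in $\P^\theta_T$-probability, uniformly in $\theta\in U_T$. The variables $F_T$ are asymptotically tight uniformly in $\theta\in U_T$, so the same convergence holds for
\[
\delta_T^{-1}\big|\hat\theta_T+\sigma\cN S_T^{-1/2}-\theta\big|=\delta_T^{-1}\big|\sigma(F_T+\cN)S_T^{-1/2}\big| .
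\]
Consequently, for each $r\in(0,1)$, $\E^\theta\gamma_T(U_T^c)\to0$ uniformly in $|\theta-\theta_0|\leq r\delta_T$. The rest of $U_T$ has prior mass $1-r^{d^2}$. Letting $r\uparrow1$ proves \eqref{e:bayes}. \hfill$\Box$

\bigskip
\noindent\textit{Proof of Example \ref{x:log}.}
Let $J_T^*=\max_{s\leq T}|\Delta Z_s|$. For $x>0$ and large $T$,
\[
\P(J_T^*\leq\ex^{x\sqrt T})=\exp\big(-TH(\ex^{x\sqrt T})\big)=\ex^{-1/x^2}.
\]
Splitting the jumps at level $1$ shows that $(J_T^*)^2\leq[Z]_T\leq O(T)(1+(J_T^*)^2)$ a.s. Theorem \ref{t:key} and Lemma \ref{l:mean} give $2\theta S_T/[Z]_T\toP1$. Since $F_T\tod\cN$, it follows that $-\ln|\hat\theta_T-\theta|=\ln J_T^*+O_\P(\ln T)$, and the claim follows. \hfill$\Box$

\end{document}
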